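# Light rings versus ringdown in Palatini-type gravity theories: the eikonal quasinormal modes of charged black holes in both parities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using approximately decoupled axial equations, Chen, Bouhmadi-López and Chen found that the eikonal quasinormal modes (QNMs) of charged black holes in Eddington-inspired Born-Infeld (EiBI) gravity do not follow the light ring. We treat every analytic Palatini theory built from the symmetric Ricci tensor and coupled to an electrodynamics $\phi(X)$. Both parities are included and no decoupling is assumed. We prove that the light-ring correspondence holds throughout a theory only if its master equations are exactly those of the Reissner-Nordström black hole. The violation has a universal form: the light-ring frequency never exceeds the geometric mean of the two axial eikonal frequencies, and for a Maxwell source the weak-field deviations are in the ratio $-1:1:2m-1$ with $m$ an odd integer. For every regular nonextremal EiBI black hole we determine the full eikonal spectrum and the leading axial-polar splitting in closed form. The splitting is of order $l^{-1}$ for electromagnetic modes and $l^{-3}$ for gravitational modes. In Palatini $R+\alpha R^2$ gravity with a Born-Infeld source, the polar sector violates the correspondence and can be unstable.

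## I. INTRODUCTION

A perturbed black hole relaxes through its quasinormal modes (QNMs). In general relativity (GR), the modes of large multipole number $l$ are tied to the unstable circular null orbit, or light ring, by [1,2]

$$
\frac{\mathrm{Re}\,\omega}{l}\to\Omega_c,\qquad \mathrm{Im}\,\omega\to-\left(n+\tfrac12\right)\lambda_c . \tag{1.1}
$$

Here $\Omega_c$ and $\lambda_c$ are the angular velocity and the Lyapunov exponent of the orbit, and $n$ is the overtone number. Since the same orbit bounds the shadow, Eq. (1.1) relates two independent observables. It can fail beyond GR [3].

Chen, Bouhmadi-López and Chen [4] studied this question for charged black holes in two Palatini-type theories. One is $f(R)$ gravity with Born-Infeld nonlinear electrodynamics (NED), and the other is Eddington-inspired Born-Infeld (EiBI) gravity [5] with a Maxwell field. They derived the axial master equations, decoupled them approximately, and applied the WKB method. They concluded that Eq. (1.1) holds for the axial modes of the first theory and fails in the second. The polar sector and its isospectrality with the axial one were left open.

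Several tools bear on these questions. Ricci-based Palatini theories can be mapped to GR with a modified NED, and gravitational waves follow the metric of the GR frame. The map sends EiBI-Maxwell theory to Einstein-Born-Infeld theory [6,7]. The master equations of GR with NED are known, as are sufficient conditions for stability [8,9]. Parity splitting has been found numerically in particular NED models and for small quartic couplings [10–12], and Ref. [10] related it to birefringence. That explanation does not cover EiBI gravity, whose Born-Infeld image has no birefringence. Approximation schemes for coupled QNM equations are given in Refs. [13,14].

In this paper we treat the whole Ricci-based class and obtain the following results.

(i) The light-ring frequency is at most the geometric mean of the two axial eikonal frequencies, Eq. (4.4).

(ii) Either the master equations of a theory are exactly those of the Reissner-Nordström (RN) black hole, or all of its nonextremal charged black holes with a sufficiently weak horizon field violate Eq. (1.1). For a Maxwell source the violation obeys the integer rule (4.6).

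(iii) Palatini $R+\alpha R^2$ gravity with Born-Infeld NED violates Eq. (1.1) in the polar sector. For every $\alpha>0$ it also has unstable black holes.

(iv) Every regular nonextremal EiBI black hole has exactly two eikonal families per parity. The parities are split according to Eqs. (4.16) and (4.17), whose coefficients are exact in the mass, charge and coupling.

The spectral statements are proved for the coupled equations. The proof adapts the complex scaling theory of barrier-top resonances [15], which was applied to scalar black hole perturbations in Ref. [16]. Two-channel resonances in a different regime are studied in Ref. [17].

Section II constructs the Einstein frame, and section III gives the master equations. In section IV we obtain the QNM frequencies and derive (i)–(iv). Section V contains our conclusions. The two technical proofs are given in the appendices.

## II. EINSTEIN FRAME FORMALISM

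With $G=c=1$ and a torsion-free connection $\Gamma$, we consider

$$
\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[\mathcal L(P)+2\phi(X)\big],\qquad P^\mu{}_\nu=g^{\mu\alpha}R_{(\alpha\nu)}(\Gamma),\qquad X=-\tfrac12F_{\mu\nu}F^{\mu\nu}. \tag{2.1}
$$

Both functions are real analytic, and $\mathcal L$ is invariant under conjugation of $P$. We require $\mathcal L=\mathrm{tr}P+O(P^2)$ and $\phi=X+O(X^2)$. Both models of Ref. [4] are of this form.

Let $\Sigma=\partial\mathcal L/\partial P$. The connection equation makes $\Gamma$ the Levi-Civita connection of the metric $q$ defined by $\sqrt{-q}\,q^{\mu\nu}=\sqrt{-g}\,\Sigma^\mu{}_\alpha g^{\alpha\nu}$. The other field equations are

$$
\Sigma P-\tfrac12\mathcal L\,\mathbb 1=8\pi T,\qquad dF=0,\qquad d(\phi_X{*F})=0. \tag{2.2}
$$

Provided that $\phi_X$ and $\phi_X+2X\phi_{XX}$ are positive, the duality $F\to\phi_X{*F}$ turns an electric solution into a magnetic one [8,10]. It acts as $X\to-\phi_X^2X$ and $\phi\to\phi-2X\phi_X$, and it leaves $g$, $\Gamma$ and $T$ unchanged, including their perturbations. The Maxwell and Born-Infeld functions $\phi$ are mapped to themselves. We may therefore take the charge $Q\neq0$ to be magnetic. The words axial and polar always refer to the metric perturbation.

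Our black holes are static, spherical, asymptotically flat and nonextremal, with $P\to0$ at infinity. We also require them to be *regular*, meaning that on and outside the horizon:

(i) $\phi_X$ and the eigenvalues of $\Sigma$ are positive;

(ii) the map $P\mapsto\Sigma P-\frac12\mathcal L\,\mathbb 1$ has an invertible derivative;

(iii) the areal radii $r$ of $q$ and $\rho$ of $g$ satisfy $dr/d\rho>0$.

These conditions hold automatically if the field at the horizon is weak enough.

We need the map of Refs. [6,7] in a form that applies to arbitrary perturbations. Near the background, $F$ is non-null. It splits each tangent space into orthogonal timelike and spacelike planes, with

$$
g=g_\parallel+g_\perp,\qquad F=e\,\epsilon_\parallel+b\,\epsilon_\perp,\qquad X=e^2-b^2 .
$$

The tensor $T$ is a multiple of the identity on each plane. By (ii), $P$ inherits the continuous conjugation symmetries of $T$, so $P$ and $\Sigma$ have the same structure. Call their eigenvalues $(P_\parallel,P_\perp)$ and $(\sigma_+,\sigma_-)$. Then $d\mathcal L=2\sigma_+dP_\parallel+2\sigma_-dP_\perp$, and

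$$
q=\sigma_-g_\parallel+\sigma_+g_\perp, \tag{2.3}
$$

$$
\sigma_+P_\parallel-\tfrac12\mathcal L=\phi-e\phi_e,\qquad \sigma_-P_\perp-\tfrac12\mathcal L=\phi-b\phi_b . \tag{2.4}
$$

Measured with $q$, the fields are $\tilde e=e/\sigma_-$ and $\tilde b=b/\sigma_+$. On the background $e=0$, $b=Q/\rho^2$ and $\tilde b=Q/r^2$. By (iii), the change of variables $(e,b)\to(\tilde e,\tilde b)$ is locally invertible. Define $\tilde\phi(\tilde e,\tilde b)$ by

$$
\sigma_+\sigma_-\tilde\phi\equiv\phi+\tfrac12\mathcal L-\sigma_+P_\parallel-\sigma_-P_\perp=e\phi_e-\sigma_-P_\perp=b\phi_b-\sigma_+P_\parallel , \tag{2.5}
$$

where the last two forms follow from Eq. (2.4). The first form has the differential $\phi_ede+\phi_bdb-P_\parallel d\sigma_+-P_\perp d\sigma_-$. When $e=\sigma_-\tilde e$ and $b=\sigma_+\tilde b$ are inserted, the other two forms cancel all terms in $d\sigma_\pm$, leaving

$$
d\tilde\phi=\frac{\phi_e}{\sigma_+}d\tilde e+\frac{\phi_b}{\sigma_-}d\tilde b
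=2\phi_X\left(\frac{\sigma_-}{\sigma_+}\,\tilde e\,d\tilde e-\frac{\sigma_+}{\sigma_-}\,\tilde b\,d\tilde b\right). \tag{2.6}
$$

The Ricci tensor of $q$ has eigenvalues $P_\parallel/\sigma_-$ and $P_\perp/\sigma_+$. Its Einstein tensor therefore has eigenvalues

$$
G_\parallel=-\frac{P_\perp}{\sigma_+}=\tilde\phi-\tilde e\,\tilde\phi_{\tilde e},\qquad G_\perp=-\frac{P_\parallel}{\sigma_-}=\tilde\phi-\tilde b\,\tilde\phi_{\tilde b}. \tag{2.7}
$$

In addition, the closed form $\phi_e\epsilon_\perp+\phi_b\epsilon_\parallel$ equals $\tilde\phi_{\tilde e}\tilde\epsilon_\perp+\tilde\phi_{\tilde b}\tilde\epsilon_\parallel$, where $\tilde\epsilon$ denotes the area forms of $q$. These are the field equations of GR with the NED $\tilde\phi$, which is even in $\tilde e$ and in $\tilde b$. The transformation is algebraic and invertible, so the two frames have the same QNMs.

## III. THE MASTER EQUATIONS

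### A. Background equations

The background metric is $q=-Ndt^2+dr^2/N+r^2d\Omega^2$, with horizon radius $r_h$. A prime denotes $d/dr$. We define

$$
\kappa_c=\frac{\sigma_+}{\sigma_-},\qquad \nu=\frac{4Q^2\phi_X\kappa_c}{r^2},\qquad \eta=-r^2\tilde\phi,\qquad p=rN'-2N. \tag{3.1}
$$

Equations (2.6) and (2.7) then give

$$
(rN)'=1-\eta,\qquad r\eta'=2\eta-\nu,\qquad (rp)'=r^2N''-2N=\nu-2. \tag{3.2}
$$

By Eq. (2.3), null geodesics of the physical metric $g$ move in the potential $-g_{tt}/g_{\theta\theta}=N\kappa_c/r^2$.

### B. Effective potentials

Nomura, Yoshida and Soda [9] derived the master equations of a magnetic black hole in GR with a general Lagrangian $\mathcal L_{\rm em}(\mathcal F,\mathcal G)$ of the two field invariants. We use them as listed in Eqs. (9)–(20) of Ref. [11]. In our case $\mathcal L_{\rm em}=-\tilde\phi/8\pi$, $\mathcal F=(\tilde b^2-\tilde e^2)/8\pi$ and $\mathcal G^2=(\tilde e\tilde b/4\pi)^2$. On the background, Eq. (2.6) gives

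$$
\partial_{\mathcal F}\mathcal L_{\rm em}=\phi_X\kappa_c,\qquad \partial_{\mathcal F}\mathcal L_{\rm em}-2\mathcal F\,\partial^2_{\mathcal G}\mathcal L_{\rm em}=\phi_X/\kappa_c .
$$

The axial electromagnetic centrifugal term is multiplied by the ratio of these two quantities. The polar one is multiplied by $1+2\mathcal F\,\partial_{\mathcal F}\ln\partial_{\mathcal F}\mathcal L_{\rm em}$. The two factors are thus

$$
\kappa_-=\kappa_c^2,\qquad \kappa_+=-\frac{r\nu'}{2\nu}. \tag{3.3}
$$

For $l\ge2$, let $L=l(l+1)$, $\mu^2=L-2$ and $dr_*=dr/N$, and put

$$
k=\kappa_+-1,\qquad \tau=kp+N(k+rk'),\qquad \zeta=L+p,\qquad \chi=\frac{L-p}{\zeta}+\frac{2N(\mu^2+\nu)}{\zeta^2}.
$$

The gravitational and electromagnetic amplitudes $H=(H_G,H_E)^T$ obey

$$
\left(\frac{d^2}{dr_*^2}+\omega^2\right)H^{(\pm)}=\frac N{r^2}M^{(\pm)}H^{(\pm)}, \tag{3.4}
$$

with symmetric matrices $M^{(\pm)}$. In the axial sector

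$$
M^{(-)}_{GG}=\mu^2-p,\qquad M^{(-)}_{GE}=\mu\sqrt\nu,\qquad M^{(-)}_{EE}=\kappa_-L+\nu+Nk^2+\tau, \tag{3.5}
$$

and in the polar sector

$$
\begin{aligned}
M^{(+)}_{GG}&=\mu^2\left(\chi-4N/\zeta\right)+rN',\\
M^{(+)}_{GE}&=\mu\sqrt\nu\,\big[\chi+2N(k-1)/\zeta\big],\\
M^{(+)}_{EE}&=\kappa_+L+\nu\left(\chi+4Nk/\zeta\right)+Nk^2-\tau .
\end{aligned} \tag{3.6}
$$

Two special cases serve as checks.

(i) For the two models of Ref. [4], Eq. (3.5) reproduces the axial equations derived there by the tetrad method, up to the sign of one amplitude. The radial coordinate of that paper is our $\rho$.

(ii) If $\kappa_c\equiv\kappa_+\equiv1$, then $\nu=4Q^2/r^2$, $\eta=Q^2/r^2$ and $k=\tau=0$. These are the RN equations [18].

## IV. QNM FREQUENCIES: THE COMPLEX SCALING METHOD

Set $\kappa_G=1$, and for $j\in\{G,c,-,+\}$ define

$$
U_j=\frac{N\kappa_j}{r^2},\qquad \Omega_j^2=\max_{r>r_h}U_j=U_j(r_j),\qquad \lambda_j^2=-\frac{N^2U_j''}{2U_j}\bigg|_{r_j}. \tag{4.1}
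$$

For $j=c$ these are the parameters of the light ring that bounds the shadow. We call $U_j$ a *single barrier* if its only critical point is a nondegenerate maximum. We say that its peak *carries a tower* if, for each fixed $n\ge0$ and all large $l$, there is a simple QNM

$$
\omega=\Omega_j\left(l+\tfrac12\right)-i\left(n+\tfrac12\right)\lambda_j+O(l^{-1}). \tag{4.2}
$$

Fix a parity, let the index $E$ stand for the corresponding sign, and suppose that $\kappa_E>0$ for $r\ge r_h$. In appendix A we prove three statements about the coupled system (3.4).

**(T1)** If $\Omega_G\ne\Omega_E$, and the higher maximum is nondegenerate and attained at only one point, then that peak carries a tower.

**(T2)** If $U_G$ and $U_E$ are single barriers and $\kappa_E-1$ has no zero, then both peaks carry towers. For any $\delta,C>0$ and large $l$, there are no other QNMs with $\delta l\le\mathrm{Re}\,\omega\le l/\delta$ and $|\mathrm{Im}\,\omega|\le C$. For each positive $\Omega\notin\{\Omega_G,\Omega_E\}$, some disc $|\omega-\Omega l|<\delta' l$ is free of QNMs for all large $l$.

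**(T3)** In case (T2), a mode in the tower of $U_j$ concentrates at $r_j$. Its profile tends to a Hermite function determined by $U_j$ and $n$, and its other component is smaller by a factor $O(1/l)$. In the gravitational tower,

$$
H_E=-\frac1l\left[\frac{\sqrt\nu}{\kappa_E-1}\right]_{r_G}H_G+o(l^{-1}) \tag{4.3}
$$

for a normalized mode, in the norm used in appendix A.

### A. Eikonal QNMs in a general Palatini theory

Equation (3.3) gives $U_c^2=U_GU_-$ at every radius. Evaluating this at $r_c$, we find

$$
\boxed{\;\Omega_c^2\le\Omega_G\,\Omega_-\;} \tag{4.4}
$$

with equality exactly when $U_G$ and $U_-$ attain their maxima at a common radius. This holds for every regular black hole in every theory (2.1), at any field strength. In particular, whenever (T1) applies to the axial sector, one axial tower oscillates strictly faster than Eq. (1.1) predicts.

We next ask which theories obey Eq. (1.1). Let $D=Q^2/r^4$ and $D_h=Q^2/r_h^4$. Near $D=0$, each $\kappa_j$ is an analytic function of $D$ that depends only on the theory and equals 1 at $D=0$. Appendix B shows that, for $D_h$ below a constant fixed by the theory, all four potentials are single barriers and

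$$
r_j=r_G\,[1+O(D_h)]. \tag{4.5}
$$

This includes black holes arbitrarily close to extremality. An analytic function that is not identically zero has a fixed sign for small $D>0$. After lowering the bound on $D_h$ if necessary, we are left with three cases.

(a) $\kappa_c\not\equiv1$. Then $U_c$ lies strictly between $U_G$ and $U_-$, so $\Omega_c$ lies strictly between $\Omega_G$ and $\Omega_-$. By (T2), both axial towers violate Eq. (1.1). A disc of radius proportional to $l$ around $\Omega_cl$ contains no axial QNM at all.

(b) $\kappa_c\equiv1$ and $\kappa_+\not\equiv1$. Then $\Omega_+\neq\Omega_G=\Omega_c$. By (T2), the polar electromagnetic tower exists and violates Eq. (1.1).

(c) $\kappa_c\equiv\kappa_+\equiv1$. By analyticity this holds on the whole exterior of every regular black hole. The master equations are those of RN and $g$ is conformal to the RN metric, so Eq. (1.1) holds as it does in GR [1].

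*Hence the light-ring correspondence holds throughout a theory of the form (2.1) if and only if its master equations are exactly those of the RN black hole.*

For a Maxwell source we can say more. Here $\kappa_+=1-r\kappa_c'/(2\kappa_c)$, so case (b) cannot occur. In case (a), write $\kappa_c=1+c_mD^m+\cdots$ with $c_m\ne0$. Then

$$
\kappa_-=1+2c_mD^m+\cdots,\qquad \kappa_+=1+2m\,c_mD^m+\cdots .
$$

The definitions (4.1) imply $\kappa_j(r_G)\le\Omega_j^2/\Omega_G^2\le\kappa_j(r_j)$. Together with Eq. (4.5), this gives

$$
\boxed{\;(\Omega_G-\Omega_c):(\Omega_--\Omega_c):(\Omega_+-\Omega_c)=-1:1:(2m-1)\;} \tag{4.6}
$$

up to relative corrections $O(D_h)$. Statement (T2) now applies to both parities, and none of the four towers follows the light ring.

The integer $m$ is odd. For a Maxwell field, the right-hand sides of Eq. (2.4) are $\mp u$ with $u=e^2+b^2$. Since $\mathcal L$ is symmetric under $P_\parallel\leftrightarrow P_\perp$, we have $\sigma_+(-u)=\sigma_-(u)$. Thus $\ln\kappa_c$ is odd in $u=D+O(D^2)$.

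Every odd value occurs. If $S$ is the trace-free part of $P$, then $\mathrm{tr}S^2=(P_\perp-P_\parallel)^2$. Adding a multiple of $(\mathrm{tr}S^2)^{(m+1)/2}$ to the Einstein-Hilbert Lagrangian therefore gives $\sigma_+-\sigma_-\propto u^m$ at leading order.

### B. Eikonal QNMs in Palatini $f(R)$ gravity with NED

Take $\mathcal L=R+\alpha R^2$ and $\phi=2\beta_m^2\big(1-\sqrt{1-X/\beta_m^2}\big)$. Then $\sigma_\pm=1+2\alpha R$, so $\kappa_c\equiv1$. This is why Ref. [4] found no violation in the axial sector.

Let $Y=\sqrt{1+Q^2/(\beta_m^2\rho^4)}$ and $\xi=8\alpha\beta_m^2$. The trace of Eq. (2.2) gives $R=4\beta_m^2(Y-1)^2/Y$, and therefore

$$
r^2=\frac{|Q|}{\beta_m}\,\frac{1+\xi(Y-1)^2/Y}{\sqrt{Y^2-1}},\qquad \nu=\frac{4Q^2}{Yr^2}.
$$

From Eq. (3.3) we obtain

$$
\kappa_+=\frac{d\ln(Yr^2)}{d\ln r^2}=\frac{Y\left[1-\xi(Y-1)^2(Y+2)\right]}{Y^3-\xi(Y-1)^2(2Y+1)}. \tag{4.7}
$$

The denominator is positive precisely when $dr/d\rho>0$. Since $\kappa_+=1-D/\beta_m^2+O(D^2)$, the theory belongs to case (b) for every $\alpha$.

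Moreno and Sarbach [8] proved that polar modes of large $l$ grow exponentially if $\kappa_+<0$ on an open set outside the horizon. A regular black hole is therefore unstable if the horizon value $Y_h$ satisfies

$$
8\alpha\beta_m^2\,(Y_h-1)^2(Y_h+2)>1. \tag{4.8}
$$

Such black holes exist for all $\alpha>0$. For $Y>1$ up to the threshold of Eq. (4.8),

$$
\xi(Y-1)^2(2Y+1)\le\frac{2Y+1}{Y+2}<Y^3,
$$

so regularity persists slightly beyond the threshold. Fix $Y_h$ in that range. The function $\eta$ is $|Q|$ times a bounded function of $Y\in(1,Y_h]$, so $\eta<1$ when $|Q|$ is small. Integrating Eq. (3.2) from $N(r_h)=0$ then gives a regular nonextremal black hole that satisfies Eq. (4.8). The axial stability reported in Ref. [4] thus has no general polar counterpart.

### C. Eikonal QNMs of EiBI charged black holes

Now take $\mathcal L=2\epsilon\beta_g^2\big[\sqrt{\det(\mathbb 1+P/\epsilon\beta_g^2)}-1\big]$ with $\epsilon=\pm1$, and $\phi=X$. Equation (2.2) becomes $\epsilon\beta_g^2(\mathbb 1-\Sigma)=8\pi T$, so $\sigma_\pm=1\pm Q^2/(\epsilon\beta_g^2\rho^4)$. Regularity means that the horizon lies outside $\rho^2=|Q|/\beta_g$.

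Put $a=-4\epsilon Q^2/\beta_g^2$. From $r^2=\sigma_+\rho^2$ we get $r^4+a=\sigma_-^2\rho^4$, and hence

$$
\kappa_+=\kappa_-=\kappa_c^2=\frac{r^4}{r^4+a},\qquad \nu=\frac{4Q^2}{\sqrt{r^4+a}},\qquad \eta=\frac{2Q^2}{r^2+\sqrt{r^4+a}}. \tag{4.9}
$$

Appendix B shows that $U_G$, $U_c$ and $U_E=U_\pm$ are single barriers for all regular nonextremal black holes, with no weak-field assumption. By (T2), the eikonal spectrum of each parity consists of exactly the two towers $j=G,E$. Since $\kappa_c-1$ has the sign of $\epsilon$,

$$
\Omega_G<\Omega_c<\Omega_E\quad(\epsilon=+1),\qquad \Omega_E<\Omega_c<\Omega_G\quad(\epsilon=-1). \tag{4.10}
$$

The inequality (4.4) is strict, because $\kappa_E'\ne0$ forces $r_E\ne r_G$. The violation found in Ref. [4] therefore holds for the exact coupled equations, in both parities and over the entire regular nonextremal parameter range.

### D. Parity splitting

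For a Maxwell source, the condition $\kappa_+\equiv\kappa_-$ reads $r(\kappa_c^{-2})'=4(1-\kappa_c^{-2})$. Its solutions are $\kappa_c^{-2}=1+a/r^4$. Apart from RN, the EiBI master equations are thus the only ones whose two parities agree at leading order. This is the counterpart of the classical fact that Born-Infeld electrodynamics is singled out by the absence of birefringence [19].

To find the splitting when the leading orders agree, we expand $\Delta=M^{(-)}-M^{(+)}$ in $h=(l+\frac12)^{-1}$:

$$
\begin{aligned}
\Delta_{GG}&=-2h^2\,(p^2+2p+N\nu)+O(h^4),\\
\Delta_{GE}&=-2h\sqrt\nu\,(Nk-p)+O(h^3),\\
\Delta_{EE}&=(\kappa_--\kappa_+)L+2\tau+O(h^2).
\end{aligned} \tag{4.11}
$$

Suppose that (T2) applies to both parities. Take an axial and a polar mode with the same $l$ and $n$, carried by the same potential $U_j$. Both decay along a common contour $z$ in the complex $r_*$ plane, constructed in appendix A. Integration by parts in Eq. (3.4) gives the exact identity

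$$
\left[(\omega^{(-)})^2-(\omega^{(+)})^2\right]\int H^{(-)T}H^{(+)}dz=\int\frac N{r^2}\,H^{(-)T}\Delta\,H^{(+)}dz. \tag{4.12}
$$

By (T3), the two modes have the same limiting profile. Its square has a nonzero integral, so to leading order the coefficients on the right can be evaluated at the peak.

For the gravitational tower, $p=0$ and $N/r^2=\Omega_G^2$ at the peak. Equations (4.3) and (4.11) then give

$$
\omega_G^{(-)}-\omega_G^{(+)}=\frac{\Omega_G}{2l}\left[\frac{\nu}{\kappa_+-1}-\frac{\nu}{\kappa_--1}\right]_{r_G}+o(l^{-1}). \tag{4.13}
$$

If $\kappa_+\equiv\kappa_-$, this term vanishes. All three entries of $\Delta$ then contribute to Eq. (4.12) at order $h^2$:

$$
h^{-2}\left[(\omega_G^{(-)})^2-(\omega_G^{(+)})^2\right]\to\Omega_G^2\left[-2N\nu+4N\nu+\frac{2\nu\tau}{k^2}\right]_{r_G}
=2\Omega_G^2\left[N\nu\,\frac{k^2+k+rk'}{k^2}\right]_{r_G}. \tag{4.14}
$$

For the electromagnetic tower with $\kappa_+\equiv\kappa_-$, only $\Delta_{EE}$ survives:

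$$
(\omega_E^{(-)})^2-(\omega_E^{(+)})^2\to\left[\frac{2N\tau}{r^2}\right]_{r_E}. \tag{4.15}
$$

In EiBI gravity, $k=-a/(r^4+a)$ and $rk'=-4k(1+k)$, so $(k^2+k+rk')/k^2=3r^4/a$. At $r_E$, the condition $U_E'=0$ gives $p=4Nk$ and hence $\tau=-3Nk$. Dividing Eqs. (4.14) and (4.15) by $\omega^{(-)}+\omega^{(+)}\simeq2\Omega_jl$, we arrive at

$$
\boxed{\;\omega_E^{(-)}-\omega_E^{(+)}=\frac{3a\,\Omega_E^3\,(r_E^4+a)}{r_E^6}\,\frac1l+o(l^{-1})\;} \tag{4.16}
$$

$$
\boxed{\;\omega_G^{(-)}-\omega_G^{(+)}=\frac{12\,Q^2\,\Omega_G^3\,r_G^6}{a\sqrt{r_G^4+a}}\,\frac1{l^3}+o(l^{-3})\;} \tag{4.17}
$$

Both coefficients are real, nonzero and independent of $n$. This answers the question left open in Ref. [4]: *no regular nonextremal charged EiBI black hole is isospectral, and at large $l$ the polar mode of each tower oscillates faster than the axial one for $\epsilon=+1$ and more slowly for $\epsilon=-1$.*

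The limit $l\to\infty$ is taken at fixed $a\ne0$. It does not commute with $a\to0$, where the two barriers merge, and this accounts for the factor $1/a$ in Eq. (4.17).

Theories with a Maxwell source therefore fall into three classes. In the last one, $\kappa_+-\kappa_-$ has a fixed sign for small $D$, so $\Omega_+\ne\Omega_-$ and the coefficient in Eq. (4.13) is nonzero.

| Master equations | Electromagnetic splitting | Gravitational splitting |
|---|---|---|
| RN [18] | $0$ | $0$ |
| EiBI | exact order $l^{-1}$ | exact order $l^{-3}$ |
| All others (small $D_h$) | exact order $l$ | exact order $l^{-1}$ |

## V. CONCLUSIONS

We have studied the eikonal QNMs of charged black holes in the Ricci-based Palatini theories (2.1), keeping the gravito-electromagnetic coupling in both parities. The failure of the light-ring correspondence found in EiBI gravity occurs in every such theory whose master equations differ from those of RN. It is constrained by the inequality (4.4) and, for a Maxwell source, by the ratio (4.6). Neither relation contains a coupling constant, so they test the class as a whole.

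For the two models of Ref. [4], the polar sector adds new information. In Palatini $R+\alpha R^2$ gravity with Born-Infeld NED, it breaks the correspondence and produces the instability (4.8). In EiBI gravity, it agrees with the axial sector at leading order and departs from it as in Eqs. (4.16) and (4.17).

Our frequency formulas are asymptotic in $l$ for a fixed black hole, and we do not claim that they are accurate at $l=2$. The exact identity (4.12) may be useful at low multipoles. Extremal and rotating black holes remain to be treated.

## APPENDIX A: THE SPECTRUM OF THE COUPLED MASTER EQUATIONS

Here we prove (T1)–(T3). In this appendix $x=r_*$, primes denote $d/dx$, norms are those of $L^2(dx)$, and $c,C$ are positive constants independent of $h=(l+\frac12)^{-1}$.

### 1. Complex scaling

Equation (3.4) reads $\mathbf P_hH=(h\omega)^2H$, where

$$
\mathbf P_h=\begin{pmatrix}P_G&hB\\ hB&P_E\end{pmatrix}+h^2C_h,\qquad P_j=-h^2\partial_z^2+U_j(z),\qquad B=\frac{N\sqrt\nu}{r^2}, \tag{A1}
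$$

and $z$ is the complexified tortoise coordinate.

Near the horizon, $r$ is holomorphic in $\exp(2\kappa_hz)$, where $\kappa_h>0$ is the surface gravity. Near infinity, the coefficients are holomorphic in $1/r$, and $z=r+O(\ln r)$ is invertible in a sector. For small $h$, all coefficients are therefore holomorphic and uniformly bounded in a region $|\mathrm{Im}\,z|<\delta_0(1+|\mathrm{Re}\,z|)$, and they decay at least as $|z|^{-2}$. The expansions (4.11) are uniform in this region.

We restrict $\mathbf P_h$ to a contour $z=x+i\theta s(x)$. Here $\theta>0$ is small, and $s$ is smooth, has $s'>0$, and is affine for large $|x|$. For small $|\arg\omega|$, the solutions behaving as $e^{\pm i\omega z}$ at $x\to\pm\infty$ are exactly those that decay along the contour. As usual [15–17], the QNMs in this sector are then given by the eigenvalues $(h\omega)^2$ of the restricted operator, counted with algebraic multiplicity. This operator is symmetric for the bilinear form $\int u^Tv\,dz$.

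### 2. Choice of the contour

Call an energy $\mathcal E>0$ *admissible* if the origin of $x$ can be chosen so that, in both channels:

(i) $xU_j'(x)<0$ at every $x\ne0$ with $U_j(x)=\mathcal E$;

(ii) if $U_j(0)=\mathcal E$, then $0$ is a nondegenerate maximum of $U_j$. We then call $j$ a *peak channel*.

Under the hypotheses of (T1), the larger of the two heights $\Omega_j^2$ is admissible, with the origin at its peak.

Under those of (T2), every $\mathcal E>0$ is admissible. If $\mathcal E$ does not exceed the lower height, put the origin at the lower peak. The higher potential then exceeds $\mathcal E$ on an interval containing the origin, and (i) follows. Otherwise put the origin at the higher peak. In all cases there is at most one peak channel.

Choose $x_0$ such that $xU_j'<0$ for $|x|\ge x_0$. Take $s=\sinh Kx$ on $|x|\le x_0$, and define

$$
w_j=2s'(\mathcal E-U_j)-sU_j' .
$$

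On the set $\{U_j\le\mathcal E\}$, we have $w_j>0$ wherever $xU_j'<0$. This covers $|x|\ge x_0$, neighbourhoods of the turning points, and a punctured neighbourhood of the origin in a peak channel. At that origin, $w_j/x^2\to2K|U_j''(0)|>0$. On the remaining compact set, $\mathcal E-U_j\ge c$ and $|s|\le s'/K$, so $w_j>0$ for large $K$. Finally, $w_j$ has positive limits at $\pm\infty$.

Put $\varrho_j=\min(x^2,1)$ in a peak channel and $\varrho_j=1$ otherwise. By compactness, $\max(U_j-\mathcal E,\,w_j)\ge c\varrho_j$. Taylor expansion in $\theta$ gives

$$
W_j\equiv z'^2\,[U_j(z)-\mathcal E]=U_j(x)-\mathcal E-i\theta w_j+O(\theta^2\varrho_j),
$$

uniformly in $x$ by Cauchy's estimates. Fix $\theta$ small. At every point, either $\mathrm{Re}\,W_j\ge c\varrho_j$ or $\mathrm{Im}\,W_j\le-c\varrho_j$. Consequently

$$
W_j=|W_j|e^{i\varphi_j},\qquad |W_j|\ge c\varrho_j,\qquad |\varphi_j|\le\pi-c, \tag{A2}
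$$

where $\varphi_j$ is smooth with a bounded derivative. The same $K$ and $\theta$ can be used for finitely many potentials. This provides the common contour in Eq. (4.12).

### 3. Estimates

For a smooth real function $\psi$ with a bounded derivative, integration by parts gives

$$
\int e^{i\psi}z'^2\,\bar u\,(P_j-\mathcal E)u\,dx=\int e^{i\psi}\left(|hu'|^2+W_j|u|^2\right)dx+O\!\left(h\|hu'\|\,\|u\|\right). \tag{A3}
$$

Take $\psi=-\varphi_j/2$ and use Eq. (A2) in the real part. In a channel that is not a peak channel, this yields

$$
\|u\|\le C\,\|(P_j-\mathcal E')u\| \tag{A4}
$$

for small $h$. The bound holds first at $\mathcal E'=\mathcal E$, and hence for $\mathcal E'$ in a fixed complex neighbourhood of $\mathcal E$. If there is no peak channel, it extends to $\mathbf P_h$, because the remaining terms in Eq. (A1) are $O(h)$. This proves the last assertion of (T2).

In a peak channel we have $\varphi_j(0)=-\pi+4\vartheta$, where $\vartheta=\arg z'(0)$. Replace $\mathcal E$ by $\mathcal E+t$ with $t$ real and small, and take $\psi=-\varphi_j/2+\delta_1\,\mathrm{sgn}\,t$ with a small fixed $\delta_1>0$. Equation (A3) acquires the term $-tz'^2e^{i\psi}|u|^2$.

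At the origin, the real part of its coefficient is $|t||z'|^2\sin\delta_1$. It is therefore at least $c|t|$ near the origin. Elsewhere the new term is absorbed by $W_j$. Thus

$$
\|hu'\|^2+\int\big[\min(x^2,1)+|t|\big]|u|^2dx\le C\,\|(P_j-\mathcal E-t)u\|\,\|u\|+Ch^2\|u\|^2. \tag{A5}
$$

Label the peak channel 1 and the other channel 2. Let $u$ be a normalized eigenfunction with eigenvalue $\mathcal E+t+O(h)$. Equation (A4) gives $\|u_2\|=O(h)$, and Eq. (A5) then gives $t=O(h)$. By compactness of the energy range, every QNM in the window of (T2) has $(h\omega)^2$ within $O(h)$ of $\Omega_G^2$ or $\Omega_E^2$.

### 4. The limit at the peak

Rescale unitarily by $x=\sqrt h\,y$, and set $T_h=(\mathbf P_h-\mathcal E)/h$. With $Z=z'(0)y$ and $\gamma^2=-U_1''(0)/2$, the formal limit in channel 1 is

$$
T_0=-\partial_Z^2-\gamma^2Z^2 .
$$

Since $0<\vartheta<\pi/4$, this is a rotated harmonic oscillator [20]. It has a compact resolvent and algebraically simple eigenvalues $\varepsilon_n=-i\gamma(2n+1)$. Its eigenfunctions are $v_n=\mathsf H_n(\sqrt{-i\gamma}\,Z)\,e^{i\gamma Z^2/2}$, where $\mathsf H_n$ is the Hermite polynomial, and $\int v_n^2\,dZ\ne0$.

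Suppose that $h\to0$, $\varepsilon_h\to\varepsilon$, the functions $v^h$ are bounded in norm, and $(T_h-\varepsilon_h)v^h$ converges weakly to $J$. Equation (A4) gives $\|v_2^h\|=O(h)$. Equation (A5) bounds both $\|\partial_yv_1^h\|$ and $\int\min(y^2,1/h)|v_1^h|^2dy$. By Rellich's theorem, along a subsequence,

$$
v^h\to(v,0)\ \text{ in norm},\qquad (T_0-\varepsilon)v=J_1, \tag{A6}
$$

with $v$ in the form domain of $T_0$.

Take $J=0$ first. Bounded eigenvalues of $T_h$ can then accumulate only at the $\varepsilon_n$, and suitably normalized eigenfunctions tend to $(v_n,0)$. Also, $T_h-\varepsilon$ is uniformly bounded below on compact sets that avoid the $\varepsilon_n$. By the bilinear symmetry its adjoint is too, so the resolvent exists there and is uniformly bounded.

Now apply Eq. (A6) to an arbitrary weakly convergent sequence of sources. Since the resolvent of $T_0$ is compact, it follows that

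$$
(T_h-\varepsilon)^{-1}\to(T_0-\varepsilon)^{-1}\oplus0
$$

in operator norm, uniformly on those compact sets. The spectral projections on a small circle around $\varepsilon_n$ therefore converge in norm, and they have rank one for small $h$. Exactly one simple eigenvalue $\mathcal E'=\mathcal E+h\varepsilon_n+o(h)$ belongs to each $n$.

To improve the error, consider a trial function in channel 1 equal to $v_n+\sqrt h\,\hat v$, evaluated at $Z=z/\sqrt h$ and cut off away from the origin. We choose $\hat v$ to solve

$$
(T_0-\varepsilon_n)\hat v=-\tfrac16U_1'''(0)Z^3v_n .
$$

This is possible because $Z^3v_n$ is a combination of $v_{n\pm1}$ and $v_{n\pm3}$. Applying $\mathbf P_h-\mathcal E-h\varepsilon_n$ to the normalized trial function leaves $O(h^2)$ in channel 1 and $O(h)$ in channel 2.

Pair this residual bilinearly with the true eigenfunction, whose second component is $O(h)$. Since $\int v_n^2\,dZ\neq0$, we obtain

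$$
(h\omega)^2=\mathcal E-ih\gamma(2n+1)+O(h^2).
$$

With $\mathcal E=\Omega_j^2$ and $\gamma=\Omega_j\lambda_j$, this is Eq. (4.2). Statements (T1) and (T2) follow.

Finally, the second row of the eigenvalue equation gives

$$
(P_2-\mathcal E')(v_2^h/h)=-Bv_1^h+O(h)\to-B(0)v_n .
$$

For any smooth compactly supported $\Psi(y)$, we have $(P_2-\mathcal E')\Psi\to[U_2(0)-\mathcal E]\Psi$. Apply Eq. (A4) to $v_2^h/h-\Psi$ and use the density of such $\Psi$. The result is

$$
\frac{v_2^h}{h}\to-\frac{B(0)}{U_2(0)-\mathcal E}\,v_n\quad\text{in norm}.
$$

For the gravitational tower this is Eq. (4.3), which completes the proof of (T3).

## APPENDIX B: THE UNIQUENESS OF THE PEAKS

Primes again denote $d/dr$. Each potential considered here is positive and vanishes at both ends of the exterior. It is thus enough to show that all of its critical points are nondegenerate maxima.

Let $r_0$ be a critical point of $U_j$, and put

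$$
U_0=U_j(r_0),\qquad S_j=r^2/\kappa_j,\qquad \Phi=N-U_0S_j,\qquad \mathcal D=r^2\partial_r^2-2 .
$$

Then $\Phi(r_0)=\Phi'(r_0)=0$, and $U_j''(r_0)$ has the sign of $\Phi''(r_0)$. By Eq. (3.2),

$$
\mathcal D\Phi=r^3\left[r^{-2}(r\Phi)'\right]'=\nu-2-U_0\,\mathcal DS_j . \tag{B1}
$$

### 1. Weak horizon fields

The functions $\kappa_j$, $r^2\eta/Q^2$ and $r^2\nu/4Q^2$ are analytic in $D$ and equal to $1+O(D)$. For small $D_h$, both $\eta$ and $\nu$ are therefore positive and decreasing. Nonextremality gives $\eta(r_h)<1$. Hence $rN$ is convex, vanishes at $r_h$, and has slope between 0 and 1. It follows that

$$
0<N<1,\qquad 3+\frac pN=\frac{(rN)'}{N}\ge\frac r{r-r_h}.
$$

At $r_0$ we have $p/N=-r\kappa_j'/\kappa_j=O(D_h)$. Thus $r_0\ge[\frac32-O(D_h)]\,r_h$, and

$$
\nu(r_0)\le\tfrac{16}9+O(D_h)<\tfrac95 .
$$

Also $U_0\mathcal DS_j=N\,\mathcal DS_j/S_j=O(D_h)$ at $r_0$. Equation (B1) now gives $\Phi''(r_0)<0$.

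Between $r_G$ and $r_j$ we have $(rp)'=\nu-2<-\frac15$, while $p(r_G)=0$ and $p(r_j)=O(D_h)$. This proves Eq. (4.5).

### 2. EiBI black holes

Suppose that $\Phi''(r_0)\ge0$. Suppose also that either $\mathcal D\Phi$ or $(r\Phi)''$ is a positive function times a strictly decreasing one. That quantity is then positive on $(r_h,r_0)$. Integrating twice from $r_0$ gives $\Phi(r_h)>0$, which contradicts $\Phi(r_h)=-U_0S_j(r_h)<0$.

By Eq. (4.9), $\nu$ and $\eta$ decrease for either sign of $a$. The argument therefore covers four cases.

(i) For $j=G$, $\mathcal D\Phi=\nu-2$.

(ii) For $j=E$ and $a<0$, $\mathcal D\Phi=\nu-2-4aU_0/r^2$.

(iii) For $j=c$ and $a<0$,

$$
\mathcal D\Phi=\nu-2+2|a|U_0\left[(r^4-|a|)^{-1/2}+2|a|\,(r^4-|a|)^{-3/2}\right].
$$

(iv) For $j=c$ and $a>0$,

$$
\frac{\sqrt{r^4+a}}{r}\,(r\Phi)''=2\eta-U_0\left(6r^2+\frac{4ar^2}{r^4+a}\right).
$$

The derivative of the last bracket with respect to $r^2$ is $6+4a(a-r^4)/(r^4+a)^2\ge5$, so the right-hand side decreases.

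It remains to consider $j=E$ with $a>0$. Here $\kappa_E'>0$, so $p(r_0)<0$. Since $U_G'=p/r^3$ and $U_G$ is a single barrier, we have $r_0>r_G$. Case (i) gives $\nu(r_G)<2$, and hence $\nu(r_0)<2$. Therefore

$$
r_0^2\,\Phi''(r_0)=\nu(r_0)-2-4aU_0/r_0^2<0 .
$$

All three potentials are thus single barriers.
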